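\documentclass{amsart}
\usepackage{a4wide, amsmath, amssymb}

\renewcommand{\P}{\mathcal{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}

\title[A short proof of the rank formula for $T(X,\P)$]
{A short proof of the rank formula for the semigroup of transformations
stabilising a partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a partition $\P$ of a finite set $X$, the maps $X\to X$ that send each
block into a block form a semigroup $T(X,\P)$. Ara\'ujo, Bentz, Mitchell and
Schneider determined the least number of elements that generate it.

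We give a short, self-contained proof of their formula. The group of units is
handled by explicit generators, with no representation theory. The remaining
elements are generated by means of two factorisation identities, and the lower
bounds for the relative ranks are checked on products of just two elements.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{rank} of a finite semigroup $V$, written $\rank V$, is the smallest
size of a generating set of $V$. For $U\subseteq V$, the \emph{relative rank}
$\rank(V:U)$ is the smallest number of elements that must be added to $U$ to
obtain a generating set. The classical example is the full transformation
semigroup on three or more points, which has rank $3$ and has relative rank $1$
modulo the symmetric group.

Pei \cite{pei} bounded the rank of the semigroup of transformations preserving a
partition into blocks of equal size, and Ara\'ujo and Schneider \cite{as} found
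its exact value. Arbitrary partitions were settled by Ara\'ujo, Bentz, Mitchell
and Schneider \cite{abms}. Their proof relies on the fact that a wreath product
of two symmetric groups is $2$-generated. This was shown in \cite{as} using
permutation modules and subdirect products of simple groups, and later by
elementary means by East and Mitchell \cite{em}. Lu \cite{lu1} has extended the
group-theoretic part of \cite{abms} to generalised wreath products, and Dolinka,
East and Mitchell \cite{dem} computed the rank of the subsemigroup generated by
the idempotents. In this paper we give a simpler proof of the whole of the main
theorem of \cite{abms}. None of the results just mentioned is assumed.

Throughout, $\P=\{P_1,\ldots,P_k\}$ is a partition of a non-empty finite set
$X$, numbered so that $|P_1|\leq\cdots\leq|P_k|$. Maps act on the right. Let
$T=T(X,\P)$ be the semigroup of all maps $X\to X$ that send each block into a
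block. Every $f\in T$ induces a transformation $\bar f$ of $\{1,\ldots,k\}$ with
$P_if\subseteq P_{i\bar f}$, and $f\mapsto\bar f$ is a homomorphism. Let
$\Sigma=\Sigma(X,\P)$ consist of those $f\in T$ for which $\bar f$ is a
permutation. The group of units $G=S(X,\P)$ consists of the elements of $\Sigma$
that are injective on every block. A unit maps each block onto a block of the
same size.

We shall prove the following.

\begin{theorem}[\cite{abms}]\label{main}
Among the block sizes of $\P$ that are at least $2$, suppose that $p$ occur more
than once and $q$ occur exactly once. Let $t$ be the number of singleton blocks.
If $|S(X,\P)|\geq3$, then
$$\rank T(X,\P)=\max\{2,\,2p+q+g(t)\}+\binom{p+q}{2}+2p+q+g'(t)-1+l+h(p,q,t),$$
where
\begin{itemize}
\item $g(t)$ is $1$ if $t\geq2$ and $0$ otherwise;
\item $g'(t)$ is $1$ if $t\geq1$ and $0$ otherwise;
\item $l$ counts the block sizes $n\geq2$ such that $n-1$ is not a block size;
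\item $h(p,q,t)$ is $0$, $p+q$ or $p+q+1$ according as $t=0$, $t=1$ or
  $t\geq2$.
\end{itemize}
\end{theorem}

A product lies in $G$, or in $\Sigma$, only if all of its factors do. So a set
$U$ generates $T$ if and only if $U\cap G$ generates $G$, the set
$U\cap(\Sigma\setminus G)$ generates $\Sigma$ together with $G$, and
$U\setminus\Sigma$ generates $T$ together with $\Sigma$. Hence
$$\rank T=\rank G+\rank(T:\Sigma)+\rank(\Sigma:G).$$
Theorem~\ref{main} is therefore the sum of the three formulas
\begin{itemize}
\item $\rank G=\max\{2,\,2p+q+g(t)\}$ (Corollary~\ref{cor-group});
\item $\rank(T:\Sigma)=\binom{p+q}{2}+p+h(p,q,t)$ (Corollary~\ref{cor-T});
\item $\rank(\Sigma:G)=p+q+g'(t)-1+l$ (Corollary~\ref{cor-Sigma}).
\end{itemize}
Only the first of these needs $|G|\geq3$. When $|G|\leq2$, the theorem holds with
the maximum replaced by $1$.

This division into three parts comes from \cite{abms}. So do the three kinds of
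non-invertible generators, and the idea of pairing transpositions cyclically
with cycles of odd order. Our sets $\mathcal A$, $\mathcal B$, $\mathcal C$ are
adapted from the sets so named there, and the kernel argument used for
$\mathcal A$ and $\mathcal C$ appears already in \cite[Lemma~3.2]{as}. The
idempotents that we call merges and collapses are among the generators in
\cite[Proposition~3.3]{dem}, whose proof contains a factorisation similar to the
first step in the proof of Theorem~\ref{th-T}.

The simplifications are these. In Section~\ref{sec-group}, a short calculation
generates a wreath product by two elements of which one is an involution, and
this lets us treat all direct products at once. In Section~\ref{sec-T}, the long
inductive construction of \cite{abms} is replaced by the identity
\eqref{split}. This is the familiar device of splitting off a point outside the
image (compare \cite{howie}), applied to a whole block. In
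Section~\ref{sec-Sigma}, a single sorting step $f=(f\sigma)\sigma$ replaces the
construction of ``companions'' for transpositions and cycles. Finally, no
description of the double cosets of $G$ and no analysis of long products is
needed.

\section{The rank of the group of units}\label{sec-group}

We write the wreath product $S_n\wr S_m$ as $S_n^m\rtimes S_m$, and regard
$S_n^m$ and $S_m$ as subgroups of it. For $n\geq2$, define elements of $S_n$ by
$$\tau=(1\ 2),\qquad
\zeta=\begin{cases}(1\ 2\ \cdots\ n)&\text{if $n$ is odd,}\\
(2\ 3\ \cdots\ n)&\text{if $n$ is even,}\end{cases}$$
so that $\zeta=\id$ when $n=2$. The order of $\zeta$ is odd. The conjugates of
$\tau$ by the powers of $\zeta$ include either all $(i\ \,i+1)$ or all $(1\ i)$,
so they generate $S_n$.

\begin{lemma}\label{wreath}
For $n,m\geq2$, the group $S_n\wr S_m$ is generated by an involution and one
further element.
\end{lemma}

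\begin{proof}
Take $\alpha=(1\ 2)$ and $\gamma=(2\ 3\ \cdots\ m)$ in $S_m$, and take
$w=(\zeta,\tau,\zeta,\ldots,\zeta)$ in $S_n^m$. Put $\beta=\gamma w$ and
$H=\langle\alpha,\beta\rangle$. For $3\leq j\leq m$, the first and $j$th
components of $w$ are equal, so $w$ commutes with $(1\ j)\in S_m$ and
$$\beta^{-1}(1\ \,j-1)\beta=w^{-1}(1\ j)w=(1\ j).$$
Thus $H$ contains $(1\ 2),(1\ 3),\ldots,(1\ m)$. It therefore contains $S_m$,
and hence $w$.

Raising $w$ to the order of $\zeta$ and then conjugating by $\alpha$ gives
$(\tau,\id,\ldots,\id)\in H$. The conjugates of this element by the powers of
$w$ generate the first factor of $S_n^m$, and conjugation by $S_m$ gives the
other factors. So $H=S_n\wr S_m$.
\end{proof}

\begin{theorem}\label{th-group}
Let $W$ be a direct product of $p$ groups of the form $S_n\wr S_m$ and $u$
groups of the form $S_n$, all degrees being at least $2$. If $|W|\geq3$, then
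$\rank W=\max\{2,\,2p+u\}$.
\end{theorem}

\begin{proof}
The homomorphism $(s_1,\ldots,s_m)\pi\mapsto(\sgn(s_1\cdots s_m),\sgn\pi)$ maps
$S_n\wr S_m$ onto $C_2\times C_2$, and $\sgn$ maps $S_n$ onto $C_2$. So $W$ maps
onto $C_2^{2p+u}$, and $\rank W\geq2p+u$. If $2p+u<2$, then $W=S_n$ with
$n\geq3$, which is not cyclic. This proves the lower bound.

For the upper bound, let $W_1,\ldots,W_c$ be the factors, where $c=p+u$. Write
$W_i=\langle\alpha_i,\beta_i\rangle$ with $\alpha_i$ an involution, using
Lemma~\ref{wreath} for the wreath products and the pair $\tau,\zeta$ for the
symmetric groups. If $c=1$ we are done, so let $c\geq2$ and read subscripts
modulo $c$. For each of the $u$ symmetric factors $W_i$, replace the two
generators $\beta_i$ and $\alpha_{i+1}$ by their product. These two elements lie
in different factors and have coprime orders, so both are powers of the product.
The replaced pairs are disjoint, and we are left with $2c-u=2p+u$ generators of
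$W$.
\end{proof}

\begin{cor}\label{cor-group}
If $|G|\geq3$, then $\rank G=\max\{2,\,2p+q+g(t)\}$.
\end{cor}

\begin{proof}
The group $G$ is the direct product of the groups $S_n\wr S_m$, where $n$ runs
over the block sizes and $m$ is the number of blocks of size $n$. A factor with
$m=1$ or $n=1$ is a symmetric group, and it is trivial only if $m=n=1$. So
Theorem~\ref{th-group} applies with $u=q+g(t)$.
\end{proof}

\section{The relative rank of $T(X,\P)$ modulo $\Sigma(X,\P)$}\label{sec-T}

From now on, $r$ is the number of distinct block sizes and $d$ is the number of
sizes that occur more than once. Thus $r=p+q+g'(t)$ and $d=p+g(t)$. We start
with some tools that serve both this section and the next.

Call a non-empty subset $K$ of a semigroup $V$ \emph{prime} if $ab\in K$ implies
$a\in K$ or $b\in K$. Every generating set of $V$ meets $K$, by induction on the
length of a product. Consequently,
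\begin{equation}\label{prime}
\rank(V:U)\geq c\quad\text{if $V\setminus U$ contains $c$ pairwise disjoint
prime subsets of $V$.}
\end{equation}

If $Z\subseteq X$ and $f$ is a map into $X$ whose domain contains $Z$, let $f_Z$
be the transformation of $X$ that agrees with $f$ on $Z$ and fixes all other
points. For a transformation $f$ of $X$, evaluating on $Z$ and on $X\setminus Z$
shows that
\begin{equation}\label{split}
f=f_{X\setminus Z}\,f_Z\quad\text{if $Z\cap\im f=\emptyset$.}
\end{equation}

Let $\iota:P\to Q$ be an injection between two distinct blocks. Its \emph{type}
is $(|P|,|Q|)$, and exactly $\binom r2+d$ types occur. We attach two kinds of
elements of $T$ to $\iota$, and say that they have the same type as $\iota$.
\begin{itemize}
\item The \emph{merge} along $\iota$ is the map $\mu_\iota$ that agrees with
  $\iota$ on $P$ and fixes all other points.
\item A \emph{swap} along $\iota$ is any map $\sigma$ that interchanges $x$ and
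  $x\iota$ for each $x\in P$, sends $Q\setminus P\iota$ into $P$, and fixes all
  points outside $P\cup Q$.
\end{itemize}
Note that $\sigma\in\Sigma$, that $\sigma^2$ fixes every point outside
$Q\setminus P\iota$, and that $\sigma\in G$ if $|P|=|Q|$.

\begin{lemma}\label{conj}
If $\iota:P\to Q$ and $\iota':P'\to Q'$ have the same type, then conjugation by
a suitable unit takes $\mu_\iota$ to $\mu_{\iota'}$, and takes each swap along
$\iota$ to a swap along $\iota'$.
\end{lemma}

\begin{proof}
Choose a bijection $a:P\to P'$. Define $a$ on $P\iota$ by
$(x\iota)a=(xa)\iota'$, and extend this to a bijection $Q\to Q'$. Matching the
remaining blocks according to size extends $a$ to the required unit.
\end{proof}

For each type $(m,n)$, let $\mathcal A_{m,n}$ be the set of those $f\in T$ such
that $f$ is injective on every block, exactly one pair of distinct blocks is
sent by $f$ into a common block, and the two blocks in this pair have sizes $m$
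and $n$.

\begin{lemma}\label{lem-A}
The sets $\mathcal A_{m,n}$ are prime in $T$, pairwise disjoint, and disjoint
from $\Sigma$.
\end{lemma}

\begin{proof}
The disjointness is clear, and $\mathcal A_{m,n}$ contains the merges of type
$(m,n)$. Let $a,b\in T$ with $ab\in\mathcal A_{m,n}$. If $a$ is a unit, then
$b=a^{-1}(ab)\in\mathcal A_{m,n}$. Otherwise $a$ is a non-unit that is injective
on every block, so it sends some pair of distinct blocks into a common block.
Any such pair is the unique such pair for $ab$, and so $a\in\mathcal A_{m,n}$.
\end{proof}

\begin{theorem}\label{th-T}
For every partition $\P$, we have $\rank(T:\Sigma)=\binom r2+d$.
\end{theorem}

\begin{proof}
The lower bound follows from Lemma~\ref{lem-A} and \eqref{prime}. Let $M$ be
generated by $\Sigma$ and one merge of each type. By Lemma~\ref{conj}, $M$
contains all merges. We show that $M=T$.

First, $f_P\in M$ for every $f\in T$ and every block $P$. Indeed, let $Q$ be the
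block containing $Pf$. If $Q=P$, then $f_P\in\Sigma$. Otherwise, one of the
following applies.
\begin{itemize}
\item If $|P|\leq|Q|$, choose an injection $\iota:P\to Q$ with
  $Pf\subseteq P\iota$. Then $f_P=(f\iota^{-1})_P\,\mu_\iota$.
\item If $|P|>|Q|$, choose an injection $\iota:Q\to P$ and a swap $\sigma$ along
  it. The product $\mu_\iota\sigma$ fixes every point outside $P$ and acts as
  $\iota^{-1}$ on $Q\iota$, so $f_P=(f\iota)_P\,\mu_\iota\sigma$.
\end{itemize}
In both cases the first factor sends each block into itself, and so lies in
$\Sigma$. Hence $f_P\in M$.

We now prove that every $f\in T$ lies in $M$, by induction on the number of
indices moved by $\bar f$. We may assume that $f\notin\Sigma$, so that $\im f$
misses some block $P$. Then $f=f_{X\setminus P}\,f_P$ by \eqref{split}. Since
$f$ does not send $P$ into itself, the element $f_{X\setminus P}$ of $T$ moves
fewer indices than $f$ does. So both factors lie in $M$.
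\end{proof}

\begin{cor}\label{cor-T}
We have $\rank(T:\Sigma)=\binom{p+q}{2}+p+h(p,q,t)$.
\end{cor}

\begin{proof}
Here $\binom r2=\binom{p+q}{2}+g'(t)(p+q)$ and $d=p+g(t)$, while
$h(p,q,t)=g'(t)(p+q)+g(t)$.
\end{proof}

\section{The relative rank of $\Sigma(X,\P)$ modulo $S(X,\P)$}\label{sec-Sigma}

For each block size $n$ other than the smallest, let $n^-$ be the next smaller
block size. Call a block size $n$ \emph{initial} if $n\geq2$ and $n-1$ is not a
block size; there are $l$ initial sizes. A \emph{collapse} in a block $P$ is a
map that sends one point of $P$ to another point of $P$ and fixes all other
points of $X$.

The \emph{defect} of $f$ is $\df(f)=|X|-|\im f|$. The defect of a product is at
least that of each factor. If $f\in\Sigma$, then distinct blocks have disjoint
images, so
$$\df(f)=\sum_{P\in\P}\bigl(|P|-|Pf|\bigr).$$
We define $r-1+l$ subsets of $\Sigma$.
\begin{itemize}
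\item For each size $n$ other than the smallest, $\mathcal B_n$ consists of the
  $f\in\Sigma$ with $\df(f)\leq n-n^-$ that send some block of size at least $n$
  into a block of size less than $n$.
\item For each initial size $n$, $\mathcal C_n$ consists of the $f\in\Sigma$
  with $\df(f)=1$ that fail to be injective on some block of size $n$.
\end{itemize}

\begin{lemma}\label{lem-BC}
The sets $\mathcal B_n$ and $\mathcal C_n$ are prime in $\Sigma$, pairwise
disjoint, and disjoint from $G$.
\end{lemma}

\begin{proof}
The set $\mathcal B_n$ contains the swaps of type $(n^-,n)$, and $\mathcal C_n$
contains the collapses in blocks of size $n$. Let $a,b\in\Sigma$.

Suppose that $ab\in\mathcal B_n$. Then $a$ and $b$ both have defect at most
$n-n^-$. On applying $a$ and then $b$ to a suitable block, the size of the block
reached drops below $n$ at one of the two steps. So $a$ or $b$ lies in
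$\mathcal B_n$.

Suppose that $ab\in\mathcal C_n$. If $a$ is a unit, then
$b=a^{-1}(ab)\in\mathcal C_n$. Otherwise $a$ identifies some pair of points. Any
such pair is the unique pair identified by $ab$, and so $a\in\mathcal C_n$.

For disjointness, let $f\in\mathcal B_n$, and let $P$ be a block of size at
least $n$ that $f$ sends into a block of size at most $n^-$. Then
$$n-n^-\leq|P|-|Pf|\leq\df(f)\leq n-n^-.$$
Hence $|P|=n$, $\df(f)=n-n^-$, and $f$ is injective on all other blocks. Thus an
element of $\mathcal B_n$ or $\mathcal C_n$ fails to be injective on exactly one
block, and that block has size $n$. In particular it is not a unit, and it
determines $n$. Finally, an element of $\mathcal B_n\cap\mathcal C_n$ would give
$n-n^-=1$, which is impossible for initial $n$.
\end{proof}

\begin{theorem}\label{th-Sigma}
For every partition $\P$, we have $\rank(\Sigma:G)=r-1+l$.
\end{theorem}

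\begin{proof}
The lower bound follows from Lemma~\ref{lem-BC} and \eqref{prime}. Let $M$ be
generated by $G$, one swap of each of the $r-1$ types $(n^-,n)$, and one
collapse in a block of each initial size. We show that $M=\Sigma$.

If a size $n\geq2$ is not initial, then the square of the chosen swap of type
$(n-1,n)$ is a collapse in a block of size $n$. Collapses in blocks of equal
size are conjugate under $G$, so $M$ contains all collapses. Also, $M$ contains
a swap along every injection $P_i\to P_{i+1}$: such a swap is a unit if
$|P_i|=|P_{i+1}|$, and otherwise Lemma~\ref{conj} provides one.

Next, $M$ contains every $f$ with $\bar f=\id$, by induction on the number of
points moved by $f$. Indeed, if $f$ is not a unit, choose $z\notin\im f$. Then
$f=f_{X\setminus\{z\}}\,f_{\{z\}}$ by \eqref{split}. The second factor is a
collapse, and the first sends each block into itself and moves fewer points than
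$f$.

For general $f\in\Sigma$ we use induction on the sequence
$(1\bar f,\ldots,k\bar f)$ in the lexicographic order. We may assume that
$\bar f\neq\id$. Let $j$ be the least index moved by the permutation $\bar f$.
Then $j\bar f=i+1$ for some $i\geq j$. Since $|P_jf|\leq|P_j|\leq|P_i|$, there
is an injection $\iota:P_i\to P_{i+1}$ with
$$\im f\cap P_{i+1}=P_jf\subseteq P_i\iota.$$
Let $\sigma\in M$ be a swap along $\iota$. Then $\sigma^2$ fixes $\im f$
pointwise, so
$$f=(f\sigma)\sigma.$$
The permutation $\overline{f\sigma}=\bar f\,(i\ \,i+1)$ still fixes
$1,\ldots,j-1$, and it sends $j$ to $i<j\bar f$. By induction $f\sigma\in M$,
and hence $f\in M$.
\end{proof}

Substituting $r=p+q+g'(t)$ gives the last of the three formulas, and completes
the proof of Theorem~\ref{main}.

\begin{cor}\label{cor-Sigma}
We have $\rank(\Sigma:G)=p+q+g'(t)-1+l$.
\end{cor}

\section{Problems}

The proofs of Theorems~\ref{th-T} and~\ref{th-Sigma} give an explicit procedure
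for writing an element of $T(X,\P)$ as a product of units, merges, swaps and
collapses. They do not say when two such products are equal.

\begin{prob}
Find defining relations for $T(X,\P)$ in terms of these generators.
\end{prob}

Lu \cite{lu2} has computed the rank of an iterated wreath product of full
transformation semigroups, which is the semigroup preserving a chain of uniform
partitions. The identity \eqref{split} does not depend on uniformity, and this
suggests the following question.

\begin{prob}
What is the rank of the semigroup of transformations of a finite set that
preserve every member of a given chain of arbitrary partitions?
\end{prob}

\end{document}
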